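\documentclass[reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Irreducibility of Wronskian Hermite polynomials]
{A short proof of irreducibility for three families of Wronskian Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dividing a Wronskian Hermite polynomial by the largest possible power of $x$ leaves its remainder polynomial. Grosu and Grosu proved that this is irreducible for the partitions $(n,1)$ and $(n,2)$, and for $(n,n)$ if $n+1$ is a square. We give a short proof of these results, which also covers $(n,n)$ for every $n$.

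All the information we need about the polynomials comes from their differential equations. The proof uses neither characters of the symmetric group nor a computer search.
\end{abstract}

\maketitle

\section{Introduction}

Wronskians of Hermite polynomials occur in the work of Karlin and Szeg\H{o} on Tur\'an-type inequalities (\cite{KS}), in the classification of monodromy-free Schr\"odinger operators (\cite{Oblomkov}), and in the rational solutions of the fourth Painlev\'e equation. A conjecture of Veselov predicts that their non-zero roots are simple (\cite{FHV}; see \cite{WZ} for recent progress). This note concerns the stronger property of irreducibility.

We write $\He_n(x)$ for the monic polynomial of degree $n$ satisfying
\begin{equation}
\label{eq:ode}
\He_n''-x\He_n'+n\He_n=0.
\end{equation}
By a theorem of Schur (\cite{Schur29}, \cite{Schur31}), for $n>2$ it is irreducible apart from a possible factor $x$. We consider the following analogue for partitions with two parts.

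\begin{definition}[Remainder polynomial, \cite{BDS}]
For $n\geq m\geq 1$, the Wronskian Hermite polynomial of the partition $(n,m)$ is
\[
\He_{n,m}(x):=\frac{\Wr[\He_m,\He_{n+1}]}{n+1-m},\qquad\text{where }\Wr[f,g]:=fg'-f'g.
\]
Its remainder polynomial is determined by $\He_{n,m}(x)=x^sR_{n,m}(x)$ and $R_{n,m}(0)\neq0$.
\end{definition}

We call a monic polynomial irreducible if it is not a product of two non-constant polynomials. This convention includes $R_{2,1}(x)=1$. We prove the following.

\begin{theorem}
\label{thm:nn}
For every $n\geq1$, $R_{n,n}(x)$ is irreducible over $\Z$.
\end{theorem}

\begin{theorem}
\label{thm:n1}
For every $n\geq1$, $R_{n,1}(x)$ is irreducible over $\Z$.
\end{theorem}

\begin{theorem}
\label{thm:n2}
For every $n\geq2$, $R_{n,2}(x)$ is irreducible over $\Z$.
\end{theorem}

Theorems~\ref{thm:n1} and~\ref{thm:n2} are due to Grosu and Grosu (\cite{GG}), and so is Theorem~\ref{thm:nn} when $n+1$ is a square. We know of no earlier proof of Theorem~\ref{thm:nn} for all $n$. The argument of \cite{GG} expresses the coefficients through characters of the symmetric group, and estimates their valuations by means of $2$-quotients and formulas of Aitken and Macdonald. It also needs explicit results on primes in progressions, a bound for the roots, and a machine verification of all $n\leq1000$ and of several larger values, up to $n=13124$.

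There are related results on Laguerre polynomials. Indeed, $R_{n,1}(x)$ is a constant multiple of some $L_d^{(\pm3/2)}(x^2/2)$, and the parameter $3/2$ is among those treated by Laishram, Nair and Shorey (\cite{LNS}). Polynomials of the same shape as $R_{n,2}(x)$ were studied by Allen and Filaseta (\cite{AF3}, \cite{AF4}), under restrictions on the leading coefficient. We use none of these results, and none from \cite{GG}.

Our starting point is the classical Lagrange identity for \eqref{eq:ode}, which reads
\[
x\He_{n,m}-\He_{n,m}'=\He_m\He_{n+1}.
\]
Solving it from the constant term upwards shows that, after normalization, the coefficients have essentially only factorials as denominators. This replaces the character theory. It also shows that the constant term of a factor is odd and is bounded in terms of the degree of the factor, which makes bounds for the roots unnecessary. Solving the same identity from the leading term downwards gives congruences. The second simplification is to prove irreducibility in the variable $y=x^2$ first. This is what removes the hypothesis on $n+1$.

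The overall plan is the one of Schur and Filaseta (\cite{Filaseta}), which is also followed in \cite{GG}: a factor is excluded by a large prime dividing one of several consecutive integers. Proposition~\ref{prop:bound} is our substitute for the slope bound \cite[Theorem~7]{GG} combined with \cite[Lemma~2]{Filaseta}. Lemma~\ref{lem:congruence} is a version, for two parts, of \cite[Theorem~8]{GG}, which extends a congruence of Carlitz (\cite{Carlitz}). The idea of using a prime $p\equiv3\pmod4$ for the partition $(n,n)$ also appears in \cite{GG}, with a different prime and a different argument.

Section~\ref{sec:notation} fixes the notation and quotes three classical theorems about primes. Sections~\ref{sec:bound} and~\ref{sec:congruence} contain the two consequences of the Lagrange identity. Theorems~\ref{thm:nn}, \ref{thm:n1} and~\ref{thm:n2} are then proved in Sections~\ref{sec:nn}, \ref{sec:n1} and~\ref{sec:n2}.

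\section{Notation and auxiliary results}
\label{sec:notation}

\subsection{Wronskians of two Hermite polynomials}

Let $A$ be the operator $Af:=xf-f'$. We use the standard formulas
\begin{equation}
\label{eq:hermite}
\He_{n+1}=A\He_n,\qquad
\He_n(x)=\sum_{0\leq j\leq n/2}\frac{(-1)^j\,n!}{2^j\,j!\,(n-2j)!}\,x^{n-2j}.
\end{equation}
The lowest non-zero coefficient of $\He_n$ is $\pm\gamma_n$, where $\gamma_n$ is the product of the odd integers in $[1,n]$.

It is convenient to label Wronskians by degrees. For distinct integers $a,b\geq0$ put
\[
F_{a,b}=F_{b,a}:=\frac{\Wr[\He_a,\He_b]}{b-a}.
\]
This is a monic polynomial of degree $a+b-1$, and it is even or odd according to its degree. The derivative of the numerator is $\He_a\He_b''-\He_a''\He_b$, so \eqref{eq:ode} gives
\begin{equation}
\label{eq:lagrange}
AF_{a,b}=\He_a\He_b.
\end{equation}
Comparing coefficients in \eqref{eq:lagrange} from the top down shows that $F_{a,b}\in\Z[x]$. Thus
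\[
F_{a,b}(x)=x^sP_{a,b}(x^2),\qquad P_{a,b}(0)\neq0,\qquad \deg P_{a,b}=\frac{a+b-1-s}{2},
\]
with $P_{a,b}\in\Z[y]$ monic. The letter $s$ always denotes this exponent for the pair $(a,b)$. In this notation,
\[
R_{n,m}(x)=P_{m,n+1}(x^2).
\]
We record the values
\begin{equation}
\label{eq:table}
\begin{gathered}
P_{0,1}=P_{1,3}=1,\qquad P_{1,2}=y+1,\qquad P_{0,4}=y-3,\\
P_{2,3}=y^2+3,\qquad P_{1,4}=y^2-2y-1,\qquad P_{2,4}=y^2-2y+3.
\end{gathered}
\end{equation}

\subsection{Factors and valuations}

A \emph{factor} always means a monic non-constant divisor with integer coefficients. For a prime $p$, we fix an extension $\nu_p$ of the $p$-adic valuation to the algebraic numbers. Legendre's formula gives
\begin{equation}
\label{eq:legendre}
\nu_p(N!)\leq\frac{N-1}{p-1}\qquad(N\geq1).
\end{equation}
To return from $y$ to $x$ we use a well-known fact.

\begin{lemma}
\label{lem:square}
Let $P\in\Z[y]$ be monic and irreducible of degree $d$. If $P(x^2)$ is reducible, then $P(x^2)=(-1)^df(x)f(-x)$ for some $f\in\Z[x]$. In particular, $(-1)^dP(0)$ is a square.
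\end{lemma}
\begin{proof}
Let $f$ be the minimal polynomial of a root $\theta$ of $P(x^2)$. Its degree is less than $2d$ and is a multiple of $[\Q(\theta^2):\Q]=d$, so it equals $d$. Hence $(-1)^df(x)f(-x)=Q(x^2)$, where $Q$ is monic of degree $d$ and $Q(\theta^2)=0$. This forces $Q=P$.
\end{proof}

\subsection{Prime factors of consecutive integers}

\begin{theorem}[Faulkner, \cite{Faulkner}]
\label{thm:faulkner}
Let $t\geq2$, and let $q$ be the least prime greater than $2t$. If $N\geq q$, then $\binom Nt$ has a prime divisor which is at least $q$, unless $(N,t)$ is $(9,2)$ or $(10,3)$.
\end{theorem}

\begin{theorem}[Nagura, \cite{Nagura}]
For real $z\geq25$, the interval $[z,6z/5]$ contains a prime.
\end{theorem}

Using the primes $2,3,5,7,11,17,23$ when $N<30$, we deduce that
\begin{equation}
\label{eq:interval}
\text{for every integer $N\geq2$ there is a prime in $(2N/3,N]$.}
\end{equation}

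\begin{corollary}
\label{cor:prime}
If $2\leq t\leq N$ and $(N,t)\neq(9,2),(10,3)$, then $N(N-1)\cdots(N-t+1)$ has a prime divisor greater than $\min\{2t,2N/3\}$.
\end{corollary}
\begin{proof}
Take a prime $q\in(2N/3,N]$. If $q>2t$, then Theorem~\ref{thm:faulkner} applies. Otherwise $t>N/3$, so $q>N-t$ and $q$ is a term of the product.
\end{proof}

A positive integer is \emph{$B$-smooth} if it has no prime divisor greater than $B$.

\begin{theorem}[St{\o}rmer, Lehmer; see \cite{Lehmer}]
\label{thm:stormer}
The integers $N\geq2$ for which $N(N-1)$ is $7$-smooth are
\[
2,3,\dots,10,\ 15,\ 16,\ 21,\ 25,\ 28,\ 36,\ 49,\ 50,\ 64,\ 81,\ 126,\ 225,\ 2401,\ 4375.
\]
\end{theorem}

\section{An upper bound for the constant term of a factor}
\label{sec:bound}

We first expand \eqref{eq:lagrange} at the origin.

\begin{lemma}
\label{lem:expansion}
We have $|P_{a,b}(0)|=\gamma_a\gamma_b/\delta$, where
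\[
(s,\delta)=
\begin{cases}
(0,|b-a|)&\text{if $a$ and $b$ have opposite parity,}\\
(1,1)&\text{if both are even,}\\
(3,3)&\text{if both are odd.}
\end{cases}
\]
In particular, the integer $P_{a,b}(0)$ is odd. Moreover,
\begin{equation}
\label{eq:expansion}
\frac{P_{a,b}(y)}{P_{a,b}(0)}=1+\sum_{j\geq1}c_j\,\frac{s!}{(2j+s)!}\,y^j
\qquad\text{with }2c_j\in\Z.
\end{equation}
\end{lemma}
\begin{proof}
Let $E_n:=\pm\He_n/\gamma_n$, with the sign chosen so that the lowest term is $1$ or $x$. Differentiating \eqref{eq:ode} $i$ times gives
\begin{equation}
\label{eq:derivatives}
E_n^{(i+2)}(0)=(i-n)E_n^{(i)}(0).
\end{equation}
Thus all derivatives of $E_n$ at $0$ are integers. By the Leibniz rule, so are the numbers $u_i:=(E_aE_b)^{(i)}(0)$.

Put $G:=\Wr[E_a,E_b]/(b-a)=\pm F_{a,b}/(\gamma_a\gamma_b)$ and $G_i:=G^{(i)}(0)$. By \eqref{eq:lagrange} we have $AG=E_aE_b$, that is,
\[
G_1=-u_0,\qquad G_{i+1}=iG_{i-1}-u_i\quad(i\geq1).
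\]
If $a$ and $b$ have opposite parity, then $G_0=\pm1/(b-a)$, and by induction every $G_i$ is an integer multiple of $G_0$. Otherwise $G$ is an odd polynomial and every $G_i$ is an integer. Here $G_1=-1$ if $a,b$ are even, while $G_1=0$ and $G_3=-u_2=-2$ if they are odd.

This determines $s$. The other claims follow from $|P_{a,b}(0)|=\gamma_a\gamma_b|G_s|/s!$ and $c_j=G_{2j+s}/G_s$.
\end{proof}

\begin{proposition}
\label{prop:bound}
Let $g$ be a factor of $P_{a,b}$ and let $p$ be a prime dividing $g(0)$. Let $e\leq\deg g$ be the multiplicity of the root $0$ of $g$ modulo $p$. Then $p$ is odd and $p\leq2e+s$. If $s\leq1$, then more precisely
\[
(p-1)\,\nu_p(g(0))<2e+s.
\]
\end{proposition}
\begin{proof}
The prime $p$ is odd because $P_{a,b}(0)$ is odd. Put $v:=\nu_p(g(0))\geq1$. Exactly $e$ roots of $g$ have positive valuation, and the others have valuation $0$. So some root $\eta$ has $\nu_p(\eta)\geq v/e$.

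At $y=\eta$ the sum over $j$ in \eqref{eq:expansion} equals $-1$, so one of its terms has valuation at most $0$. For this $j$, using \eqref{eq:legendre},
\[
\frac{jv}{e}\leq j\,\nu_p(\eta)\leq\nu_p((2j+s)!)\leq\frac{2j+s-1}{p-1}.
\]
Hence $(p-1)v\leq2e+(s-1)e/j$. If $s\leq1$ or $j>e$, the right-hand side is less than $2e+s$, and we are done. In the remaining case $j\leq e$. As $p$ divides $(2j+s)!$, we again get $p\leq2e+s$.
\end{proof}

\section{Congruences for Wronskians of two Hermite polynomials}
\label{sec:congruence}

Let $p$ be an odd prime and let $\alpha,\beta\geq0$ be distinct integers. We say that $(a,b)$ \emph{reduces to} $(\alpha,\beta)$ modulo $p$ if $a-\alpha$ and $b-\beta$ are non-negative multiples of $p$.

\begin{lemma}
\label{lem:congruence}
If $(a,b)$ reduces to $(\alpha,\beta)$ modulo an odd prime $p$, then
\[
P_{a,b}(y)\equiv y^rP_{\alpha,\beta}(y)\pmod p,\qquad
r=\deg P_{a,b}-\deg P_{\alpha,\beta}\geq0.
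\]
\end{lemma}
\begin{proof}
We work in $\mathbb F_p[x]$. There $A$ commutes with multiplication by $x^p$, and it is injective because it raises degrees by one. From \eqref{eq:hermite} we get $\He_p=x^p$, and then $\He_{n+p}=A^nx^p=x^p\He_n$. With $M:=a+b-\alpha-\beta$, it follows from \eqref{eq:lagrange} that
\[
AF_{a,b}=\He_a\He_b=x^M\He_\alpha\He_\beta=A(x^MF_{\alpha,\beta}).
\]
Hence $F_{a,b}=x^MF_{\alpha,\beta}$. The case $M=0$ is trivial. Otherwise $M\geq3\geq s$, and we divide by $x^s$.
\end{proof}

\begin{corollary}
\label{cor:test}
Let $g$ be a factor of $P_{a,b}$ of degree $k$. Suppose that $(a,b)$ reduces to $(\alpha,\beta)$ modulo an odd prime $p$, and put $Q:=P_{\alpha,\beta}$.
\begin{enumerate}[(i)]
\item If $\deg Q<k$, then $p\mid g(0)$ and $p\leq2k+s$.
\item If $\deg Q=k$ and $p>2k+s$, then $g\equiv Q\pmod p$.
\item If $g=y-c$, then $p\mid cQ(c)$.
\end{enumerate}
\end{corollary}
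\begin{proof}
Modulo $p$, the polynomial $g$ divides $y^rQ$, which gives (iii). It divides $Q$ unless $p\mid g(0)$, and in that case $p\leq2k+s$ by Proposition~\ref{prop:bound}. This gives (i) and (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:nn}}
\label{sec:nn}

In this section $P:=P_{n,n+1}$, so $s=0$ and $\deg P=n$. If $0\leq i\leq n$, then $(n,n+1)$ reduces to $(i,i+1)$ modulo each odd prime dividing $n-i$.

\begin{lemma}
\label{lem:nn}
The polynomial $P(y)$ is irreducible.
\end{lemma}
\begin{proof}
Suppose that $P=gh$, where $g$ is a factor of degree $k\leq n/2$.

Assume first that $k\geq2$ and $(n,k)\neq(9,2),(10,3)$. Corollary~\ref{cor:prime} gives a prime $p>\min\{2k,2n/3\}>2$ which divides $n-i$ for some $0\leq i<k$. By Corollary~\ref{cor:test}(i), $p$ divides both $g(0)$ and $h(0)$, and $p\leq2k$. Therefore $p>2n/3$, so $n-i=p$ and
\[
gh\equiv y^pP_{i,i+1}(y)\pmod p.
\]
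Since $i+1\leq n/2<p$, the number $|P_{i,i+1}(0)|=\gamma_i\gamma_{i+1}$ is prime to $p$. Thus the multiplicities of the root $0$ in $g$ and $h$ modulo $p$ add up to $p$. But by Proposition~\ref{prop:bound} each of them is at least $(p+1)/2$, a contradiction.

Next let $k=1$ and $g=y-c$. Then $c=\pm1$ by Proposition~\ref{prop:bound}. Corollary~\ref{cor:test}(iii), with $Q=1$ and with $Q=y^2+3$, shows that no odd prime divides $n$ or $n-2$. Hence $n=4$.

Three pairs $(n,k)$ remain. For $(4,1)$ and $(9,2)$, we use that $(n,n+1)$ reduces to $(4,0)$ modulo $5$, with $Q=y-3$. This contradicts part (iii), respectively part (i), of Corollary~\ref{cor:test}. For $(10,3)$, part (i) with $5\mid n$ and $3\mid n-1$ gives $15\mid g(0)$. So $g(0)\in\{\pm15,\pm45\}$ by Proposition~\ref{prop:bound}, and $g(0)\equiv\pm1$ or $\pm3\pmod7$. However, part (ii) gives $g(0)\equiv P_{3,4}(0)=\pm9\equiv\pm2\pmod7$.
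\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Suppose that $R_{n,n}(x)=P(x^2)$ is reducible. By Lemmas~\ref{lem:square} and~\ref{lem:nn}, it equals $(-1)^nf(x)f(-x)$, and $(-1)^nP(0)$ is a square. From $\He_{n+1}=A\He_n$ and \eqref{eq:ode} we obtain
\[
P(0)=(n+1)\He_n(0)^2+\He_n'(0)^2=
\begin{cases}
\gamma_n^2&\text{if $n$ is odd,}\\
(n+1)\gamma_n^2&\text{if $n$ is even.}
\end{cases}
\]
Hence $n+1$ is an odd square. Then $n-1\equiv3\pmod4$, so $n-1$ has a prime divisor $p\equiv3\pmod4$. By Lemma~\ref{lem:congruence},
\[
f(x)f(-x)\equiv x^{2n-2}(x^2+1)\pmod p.
\]
The polynomial $x^2+1$ is irreducible modulo $p$, and it has the same multiplicity in $f(x)$ as in $f(-x)$. So it cannot divide their product exactly once.
\end{proof}

\section{Proof of Theorem~\ref{thm:n1}}
\label{sec:n1}

The two lemmas of this section apply to both remaining families. The first one allows us to work in the variable $y$.

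\begin{lemma}
\label{lem:ytox}
Let $a\in\{1,2\}$ and $b>a$. If $P:=P_{a,b}$ is irreducible, then so is $P(x^2)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:square}. If $b\leq4$, then \eqref{eq:table} shows that $P=1$ or $(-1)^{\deg P}P(0)\in\{-1,3\}$.

If $b\geq5$, let $q_1>q_2\geq3$ be the two largest primes not exceeding $b$. By \eqref{eq:interval}, $q_2>2(q_1-1)/3>q_1/2>b/3$. So each of them divides $\gamma_b$ exactly once. They cannot both divide $\delta$, because $q_1q_2>b\geq\delta$. Hence $|P(0)|=\gamma_b/\delta$ is not a square.
\end{proof}

\begin{lemma}
\label{lem:window}
Let $a\in\{1,2\}$ and $b>a$. Suppose that $P_{a,b}$ has a factor $g$ of degree $k\leq\frac12\deg P_{a,b}$, so that $b\geq4k+s+1-a$.
\begin{enumerate}[(i)]
\item If $0\leq\beta\leq2k-a$ and $\beta\neq a$, then $b-\beta$ is $(2k+s)$-smooth and its odd prime divisors divide $g(0)$. For $a=1$ this also holds for $\beta=2k+1$.
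\item We have $k\leq a+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\leq2k-a$ we have $\deg P_{a,\beta}\leq(a+\beta-1)/2<k$. Also $\deg P_{1,2k+1}=k-1$ by Lemma~\ref{lem:expansion}. In all these cases $\beta<b$, so (i) follows from Corollary~\ref{cor:test}(i).

For (ii), suppose that $t:=2(k-a)\geq4$. Put $\sigma:=2a+s$ and $N:=b-a-1$. Then $\sigma\leq5$, $N\geq2t+\sigma$ and $2k+s=t+\sigma$. Taking $\beta=a+1,\dots,2k-a$ in (i), we see that $N(N-1)\cdots(N-t+1)$ is $(t+\sigma)$-smooth. By Corollary~\ref{cor:prime}, there is therefore a prime $p$ with
\[
\min\Big\{2t,\frac{4t+2\sigma}{3}\Big\}<p\leq t+\sigma.
\]
This is impossible if $t\geq\sigma$. The only other case is $t=4$, $\sigma=5$, where it reads $8<p\leq9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n1}]
Let $a=1$ and $b=n+1$, and suppose that $R_{n,1}(x)$ is reducible. By Lemma~\ref{lem:ytox}, there is a factor $g$ as in Lemma~\ref{lem:window}, and its degree is $k\leq2$. We can use $\beta\in\{0,3\}$ if $k=1$, and $\beta\in\{0,2,3,5\}$ if $k=2$.

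\smallskip
\noindent\textbf{Case 1.} \emph{$b$ is even.} Then $s=0$ and $b\geq4k$. If $k=1$, the odd number $b-3$ is $2$-smooth, so $b=4$. But $P_{1,4}=y^2-2y-1$ has no rational root. If $k=2$, both $b-3$ and $b-5$ are powers of $3$, which is impossible for $b\geq8$.

\smallskip
\noindent\textbf{Case 2.} \emph{$b$ is odd and $k=2$.} Then $s=3$, $b\geq11$, and $b(b-2)(b-3)(b-5)$ is $7$-smooth. Theorem~\ref{thm:stormer} with $N=b-2$ leaves
\[
b\in\{11,17,23,27,51,83,227,2403,4377\}.
\]
Only $b=27$ is itself $7$-smooth, and then $b-5=22$ is not.

\smallskip
\noindent\textbf{Case 3.} \emph{$b$ is odd and $g=y-c$.} Then $s=3$, $b\geq7$, and $b(b-3)$ is $5$-smooth. If $b$ were a power of $5$, then $b-3$ would be a power of $2$ congruent to $2$ modulo $4$, giving $b=5$. So $3\mid b$, and hence $3\mid c$.

In the proof of Lemma~\ref{lem:expansion} we now have $G=(xE_b'-E_b)/(b-1)$, so $G_i=(i-1)E_b^{(i)}(0)/(b-1)$. By \eqref{eq:derivatives},
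\[
c_j=(j+1)(3-b)(5-b)\cdots(2j+1-b)\qquad(j\geq1),
\]
which is a multiple of $3$. Also $\nu_3((2j+3)!/3!)\leq j\leq\nu_3(c^j)$ by \eqref{eq:legendre}. Thus at $y=c$ each term of the sum in \eqref{eq:expansion} has positive $3$-adic valuation, although the sum equals $-1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:n2}}
\label{sec:n2}

\begin{proof}[Proof of Theorem~\ref{thm:n2}]
Let $a=2$ and $b=n+1$, so that $s=0$ for odd $b$ and $s=1$ for even $b$. Suppose that $R_{n,2}(x)$ is reducible. As before, there is a factor $g$ as in Lemma~\ref{lem:window}, with $k\leq3$ and $b\geq4k+s-1$.

\smallskip
\noindent\textbf{Case 1.} \emph{$g=y-c$.} An odd $b\geq3$ is not $2$-smooth, so $b$ is even. As $P_{2,4}$ has no real root, $b\geq6$. Proposition~\ref{prop:bound} gives $c\mid3$. By Corollary~\ref{cor:test}(iii), the prime divisors of $b-3$ divide $c(c^2+3)$, and those of $b-1$ divide $c(c+1)$. If $c=\pm1$, this forces $b-3=1$. If $c=\pm3$, it forces $b-3$ and $b-1$ to be powers of $3$. Both are impossible for $b\geq6$.

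\smallskip
\noindent\textbf{Case 2.} \emph{$k\in\{2,3\}$.} If $k=2$, then $b\geq7$ and $b(b-1)$ is $(4+s)$-smooth. By Theorem~\ref{thm:stormer}, $b\in\{9,10,16\}$. If $k=3$, then $b\geq11$ and $b(b-1)(b-3)(b-4)$ is $7$-smooth. So both $b$ and $b-3$ are listed in Theorem~\ref{thm:stormer}, and $b=28$. We exclude these four values in turn.

For $b=9$ we have
\[
P_{2,9}=y^5-27y^4+198y^3-450y^2+405y-135.
\]
The coefficients have $3$-adic valuations $0,3,2,2,4,3$, so the Newton polygon is a single edge and all roots have valuation $3/5$. This would give $\nu_3(g(0))=6/5$.

For $b=10$ we have $P_{2,10}\equiv y^5\pmod5$ by reduction to $(2,0)$, and $|P_{2,10}(0)|=945$. So Eisenstein's criterion applies at $5$.

For $b=16$, Lemma~\ref{lem:window}(i) with $\beta=1$ gives $15\mid g(0)$. By Proposition~\ref{prop:bound}, $g(0)\in\{\pm15,\pm45\}$, so $g(0)\equiv\pm2$ or $\pm6\pmod{13}$. But Corollary~\ref{cor:test}(ii) gives $g(0)\equiv P_{2,3}(0)=3\pmod{13}$.

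For $b=28$, Lemma~\ref{lem:window}(i) with $\beta=0,1,3$ gives $105\mid g(0)$. By Proposition~\ref{prop:bound}, $g(0)\in\{\pm105,\pm315,\pm945\}$, so $g(0)\equiv\pm10$, $\pm7$ or $\pm2\pmod{23}$. But Corollary~\ref{cor:test}(ii) gives $g(0)\equiv P_{2,5}(0)=\pm5\pmod{23}$.
\end{proof}

\section{Concluding remarks}

The slope bound and the congruence of \cite{GG} hold for partitions of any length. The irreducibility theorems do not need that generality, and we have not reproved it.

Sections~\ref{sec:bound} and~\ref{sec:congruence} apply to all partitions with two parts. The obstacle to treating a general $(n,m)$ is that, for small $k$, few values of $\beta$ satisfy $\deg P_{m,\beta}<k$. On the other hand, the proof of Proposition~\ref{prop:bound} confines the constant term of a factor of degree $k$ to a finite set depending only on $k$. It would be interesting to know whether this, together with Lemma~\ref{lem:congruence}, excludes small factors for other fixed values of $m$.

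\begin{thebibliography}{99}

\bibitem{AF3}
M.~Allen and M.~Filaseta, A generalization of a third irreducibility theorem of I.~Schur, \emph{Acta Arith.} 114 (2004), 183--197.

\bibitem{AF4}
M.~Allen and M.~Filaseta, A generalization of a fourth irreducibility theorem of I.~Schur, \emph{Hardy--Ramanujan J.} 46 (2023), 6--22.

\bibitem{BDS}
N.~Bonneux, C.~Dunning and M.~Stevens, Coefficients of Wronskian Hermite polynomials, \emph{Stud. Appl. Math.} 144 (2020), 245--288.

\bibitem{Carlitz}
L.~Carlitz, Congruence properties of the polynomials of Hermite, Laguerre and Legendre, \emph{Math. Z.} 59 (1954), 474--483.

\bibitem{Faulkner}
M.~Faulkner, On a theorem of Sylvester and Schur, \emph{J. London Math. Soc.} 41 (1966), 107--110.

\bibitem{FHV}
G.~Felder, A.~D.~Hemery and A.~P.~Veselov, Zeros of Wronskians of Hermite polynomials and Young diagrams, \emph{Physica D} 241 (2012), 2131--2137.

\bibitem{Filaseta}
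M.~Filaseta, The irreducibility of all but finitely many Bessel polynomials, \emph{Acta Math.} 174 (1995), 383--397.

\bibitem{GG}
C.~Grosu and C.~Grosu, The irreducibility of some Wronskian Hermite polynomials, \emph{Indag. Math.} 32 (2021). Theorem numbers refer to arXiv:2007.00065.

\bibitem{KS}
S.~Karlin and G.~Szeg\H{o}, On certain determinants whose elements are orthogonal polynomials, \emph{J. Analyse Math.} 8 (1960/61), 1--157.

\bibitem{LNS}
S.~Laishram, S.~G.~Nair and T.~N.~Shorey, Irreducibility of generalized Laguerre polynomials $L_n^{(1/2+u)}(x)$ with integer $u$, \emph{J. Number Theory} 160 (2016), 76--107.

\bibitem{Lehmer}
D.~H.~Lehmer, On a problem of St{\o}rmer, \emph{Illinois J. Math.} 8 (1964), 57--79.

\bibitem{Nagura}
J.~Nagura, On the interval containing at least one prime number, \emph{Proc. Japan Acad.} 28 (1952), 177--181.

\bibitem{Oblomkov}
A.~A.~Oblomkov, Monodromy-free Schr\"odinger operators with quadratically increasing potentials, \emph{Theoret. and Math. Phys.} 121 (1999), 1574--1584.

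\bibitem{Schur29}
I.~Schur, Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen, II, \emph{Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1929), 370--391.

\bibitem{Schur31}
I.~Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome, \emph{J. Reine Angew. Math.} 165 (1931), 52--58.

\bibitem{WZ}
C.~Wu and G.~Zhang, Zeros of the generalized Wronskian--Hermite polynomials, preprint (2026), arXiv:2607.29027.

\end{thebibliography}

\end{document}
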